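\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\Ga}{\Gamma}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

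\title{Cellular decompositions of translation quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct cellular decompositions of the translation quiver varieties $\cM(\bv,\bw)$ and $\cL(\bv,\bw)$ for arbitrary translation quivers and arbitrary framings, under a local condition on $\bv$ near the branch vertices.
For Nakajima quiver varieties the condition holds, in particular, if $\bv_i\le3$ at every branch vertex.
For graded quiver varieties it holds if no translation orbit carries three consecutive nonzero entries of $\bv$.
The cells come from a stratification which exists for all dimension vectors and whose strata we describe exactly.
\end{abstract}

\maketitle

\section{Introduction}
Translation quiver varieties $\cM(\bv,\bw)$ and their nilpotent subvarieties $\cL(\bv,\bw)$ were introduced by Mozgovoy \cite{Moz} as a common generalization of ordinary, graded and cyclic Nakajima quiver varieties \cite{Nak94,Nak01}.
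He showed that they are pure with Tate motivic classes, and asked whether they always have cellular decompositions.
Cells are available when a torus acts with isolated fixed points, as for Hilbert schemes of the plane \cite{ES} and for quivers of finite or affine type $A$.
They are also available for toric quiver varieties \cite{AMR} and for framed moduli of quivers without relations \cite{Rei,ER}.
In general, torus actions reduce the quiver to a tree and stop there, leaving fixed components of positive dimension.

In this paper we decompose these components by a method that needs no torus action.
It answers the question for a class of dimension vectors defined on every translation quiver.

Let $(\Ga,\tau,\sigma)$ be a translation quiver with a cut and write $x'=\tau^{-1}x$ for $x\in\Ga_0$.
Call $x$ a \emph{branch vertex} if at least three arrows start at $x$.
To three distinct arrows $x\to p_1$, $x\to p_2$, $x\to p_3$ we attach the dimension vector
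\begin{equation}\label{obstruction}
e_x+2e_{x'}+e_{x''}+e_{p_1}+e_{p_1'}+e_{p_2}+e_{p_2'}+e_{p_3}.
\end{equation}
We say that $\bv$ is \emph{slim} if no vector of this form is $\le\bv$.

\begin{theorem}\label{main}
If $\bv$ is slim, then $\cM(\bv,\bw)$ and $\cL(\bv,\bw)$ have cellular decompositions for every $\bw$.
\end{theorem}

For Nakajima quiver varieties $\tau$ is the identity and \eqref{obstruction} becomes $4e_x+2e_{p_1}+2e_{p_2}+e_{p_3}$.
Thus the theorem applies, with any framing, in the following cases.
\begin{enumerate}
\item Any quiver, if $\bv_i\le 3$ at the branch vertices. The other entries are arbitrary.
\item Any quiver, if at most one arrow of the double quiver leads from each branch vertex to a vertex of dimension $\ge2$.
\item The quiver with one vertex and any number of loops, if $\bv\le8$.
\item Graded quiver varieties of any quiver, if $\bv_x\bv_{x'}\bv_{x''}=0$ for all $x$. There is no bound on the entries.
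\end{enumerate}
The argument goes further for stars with three legs, and it also applies to the varieties $\cM_\lambda(\bv,\bw)$ defined by a nonzero value $\lambda$ of the moment map.

\begin{theorem}\label{main2}
Let $Q$ be a finite quiver.
Assume that $\bv$ is slim for the double quiver of $Q$, or that $Q$ is a star with three legs and $\bv_i\le5$ at its center.
Then the Nakajima quiver varieties $\cL(\bv,\bw)$ and $\cM_\lambda(\bv,\bw)$ have cellular decompositions for all $\bw$ and all $\lambda\in\bC^{Q_0}$.
\end{theorem}

Here is an outline of the proof.
After localization (see Proposition \ref{to trees}) we deal with graded modules $M$ generated by one vector at a vertex $i$.
An arrow $l:i\to j$ determines the submodule $B$ generated by $M_j$ and the quotient $A=M/B$, which are modules of the same kind.
We show that the modules $M$ with fixed $\udim B$ form an affine bundle over an explicit open set of pairs $(A,B)$.
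A pair is excluded exactly when a certain subquotient $\partial B$ of $B$ surjects onto the translate $A^\tau$ (see Theorem \ref{cut}).
This holds for every dimension vector.
Under our assumptions the existence of such a surjection depends only on $\udim\partial B$, and the next arrows can be chosen so that $\udim\partial B$ is constant on the strata (see Theorem \ref{tree cells}).
The construction also gives a recursion without signs for the motivic classes.

Splitting a module along an exact sequence with one-dimensional $\Ext^1$ is an idea from the theory of quiver Grassmannians of hereditary algebras.
It was used to construct cells by Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} and by Rupel and Weist \cite{RW}.
Theorem~\ref{cut} is a counterpart for mesh algebras, and its iteration is modelled on the spanning trees of \cite{Rei,ER}.

We do not settle the question for arbitrary $\bv$.
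Example \ref{limit} shows where the method stops: the set of excluded pairs can be the diagonal in $\bP^1\times\bP^1$.

\section{Translation quivers}

\subsection{Conventions}
We work over $\bC$ and follow \cite{Moz}.
A translation quiver is a quiver $\Ga$ with bijections $\tau$ of $\Ga_0$ and $\sigma$ of $\Ga_1$ such that $\sigma c:\tau m\to k$ for every arrow $c:k\to m$.
Any two vertices are joined by finitely many arrows.
We fix a cut, that is, a map $\varepsilon:\Ga_1\to\{\pm1\}$ with $\varepsilon(\sigma c)=-\varepsilon(c)$.
For $c:k\to m$ we write
$$k'=\tau^{-1}k,\qquad \bar c=\sigma^{-1}c:m\to k',\qquad c'=\sigma^{-2}c:k'\to m'.$$
The mesh algebra $\Pi$ is the quotient of the path algebra by the relations
\begin{equation}\label{mesh}
\sum_{s(c)=k}\varepsilon(c)\,\bar c\,c=0,\qquad k\in\Ga_0.
\end{equation}
For a $\Pi$-module $M$, the module $M^\tau$ is given by $M^\tau_{k'}=M_k$ and $M^\tau_{c'}=M_c$.
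Dimension vectors have finite support, $e_k$ is the dimension vector of the simple module $S_k$, and $e_k^\tau=e_{k'}$.
We put $|\bv|=\sum_k\bv_k$ and write $D$ for the dual vector space.

\begin{proposition}[See {\cite[\S3.4]{Moz}}]\label{complex}
For finite-dimensional $\Pi$-modules $A,B$ there is a functorial complex $C(A,B)$ in degrees $0,1,2$,
$$\bigoplus_k\Hom(A_k,B_k)\to\bigoplus_{c:k\to m}\Hom(A_k,B_m)\to\bigoplus_k\Hom(A_k,B_{k'}),$$
with cohomology $\Hom_\Pi(A,B)$, $\Ext^1_\Pi(A,B)$ and $D\Hom_\Pi(B,A^\tau)$.
\end{proposition}

A cocycle $(\varphi_c)_c$ of degree one gives the off-diagonal blocks of the arrows in the corresponding extension.

\subsection{Cyclic modules}
Let $\bv_i=1$ and $\bv_{\tau i}=0$.
We denote by $\cM_i(\bv)$ the moduli space of $\Pi$-modules $M$ of dimension vector $\bv$ generated by $M_i$ (see \cite[\S6.5]{Moz}).
It carries a universal family, which we normalize by $M_i=\bC$.
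It is smooth and equidimensional, because the differential of the relations \eqref{mesh} at $M$ has cokernel $D\Hom_\Pi(M,M^\tau)=0$.

Given $\bw\in\mathbb N^{\Ga_0}$, the stable framed quiver $\widehat\Ga\supset\Ga$ of \cite[\S2.7]{Moz} is a translation quiver with one additional $\tau$-orbit.
This orbit is free and contains a vertex $*$ with $\bw_k$ arrows $*\to k$.
By \cite[\S4.3]{Moz},
$$\cM(\bv,\bw)=\cM_*(\bv+e_*),$$
and $\cL(\bv,\bw)$ consists of the nilpotent modules in it.

\subsection{Graded translation quivers}\label{graded}
We say that $\Ga$ is \emph{graded} if it is equipped with a function $\deg:\Ga_0\to\bZ$ that increases by one along every arrow.
Then $\deg k'=\deg k+2$.
The quiver is acyclic, so the varieties $\cM_i(\bv)$ are projective.

The \emph{orbit graph} $G$ of a graded translation quiver has the $\tau$-orbits $[k]$ as vertices and the $\sigma$-orbits $[c]$ as edges.
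It has no loops, by the parity of the degree.
The arrows starting at $k$ correspond bijectively to the edges at $[k]$, so paths starting at $k$ correspond to walks starting at $[k]$.
A vertex of $\Ga$ is determined by its orbit and its degree.

The full subquiver of $\Ga$ over a set of vertices of $G$ is again a graded translation quiver.
Passing to it does not change $\cM_i(\bv)$ as long as it contains $\supp\bv$.
We can therefore always assume that $G$ is connected and has at most $|\bv|$ vertices.

\subsection{Cells}
A variety is \emph{filtered} by locally closed subvarieties $X_1,\dots,X_n$ if it is their disjoint union and, for some ordering, all the unions $X_1\cup\dots\cup X_k$ are closed.
It is \emph{cellular}, or has a cellular decomposition, if it is filtered by affine spaces.
The empty variety is cellular.

A variety filtered by cellular varieties is cellular, and so is a product of cellular varieties.
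A torsor under a vector bundle on a cellular variety is also cellular.
Indeed, over an affine space the torsor has a section and the vector bundle is trivial by the Quillen--Suslin theorem.

\section{Cutting an arrow}
In this section $\Ga$ is graded and has no multiple arrows.

\subsection{Two stratifications}\label{strat}
Let $l:i\to j$ be an arrow and let $M\in\cM_i(\bv)$.
Then $M_j=lM_i$, so $\bv_j\le1$.
Assume that $\bv_j=1$ and put
$$B=\Pi M_j,\qquad A=M/B,\qquad \ba=\udim A,\qquad \bb=\udim B.$$
Then $A\in\cM_i(\ba)$ and $B\in\cM_j(\bb)$, where
\begin{equation}\label{ab}
\ba+\bb=\bv,\qquad \ba_i=\bb_j=1,\qquad \ba_j=\bb_i=0.
\end{equation}
Let $Z_l(\ba,\bb)\subset\cM_i(\bv)$ be the reduced subvariety on which these dimension vectors are fixed.
Each $\dim B_k$ is the rank of a morphism of vector bundles, hence is lower semicontinuous.
Therefore $\cM_i(\bv)$ is filtered by the $Z_l(\ba,\bb)$.

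For an arrow $c$ starting at $i$, let $M^c$ be the quotient of $M$ by the submodule generated by the spaces $dM_i$, for all arrows $d\ne c$ starting at $i$.
For the same reason, $\cM_i(\bv)$ is filtered by the subvarieties
$$\cM^c(\bv,\bu)=\{M\in\cM_i(\bv)\mid \udim M^c=\bu\}.$$
We apply this construction to $B\in\cM_j(\bb)$ and the arrow $\bar l:j\to i'$, and define
$$\partial B=\ker\big(B^{\bar l}\to S_j\big),\qquad P^l=\Pi e_i/\Pi l.$$

\begin{lemma}\label{both quotients}
Let $\ba,\bb$ satisfy \eqref{ab}, $A\in\cM_i(\ba)$ and $B\in\cM_j(\bb)$.
Then $A$ is a quotient of $P^l$ and $\partial B$ is a quotient of $(P^l)^\tau$.
\end{lemma}
\begin{proof}
The first claim holds because $A_j=0$.
Let $b$ be a generator of $B^{\bar l}$.
It is killed by all arrows except $\bar l$, so $\partial B$ is generated by $\bar lb$.
The relation \eqref{mesh} at $j$ gives $l'\bar lb=0$.
Finally, $(P^l)^\tau=\Pi e_{i'}/\Pi l'$.
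\end{proof}

\subsection{Description of the strata}

\begin{theorem}\label{cut}
Let $\ba,\bb$ satisfy \eqref{ab}.
The set
$$U=\{(A,B)\in\cM_i(\ba)\times\cM_j(\bb)\mid A^\tau\text{ is not a quotient of }\partial B\}$$
is open.
The map $M\mapsto(A,B)$ makes $Z_l(\ba,\bb)$ a torsor over $U$ under a vector bundle of rank
$$r(\ba,\bb)=\sum_{c:k\to m}\ba_k\bb_m-\sum_k\ba_k(\bb_k+\bb_{k'})-1.$$
\end{theorem}
\begin{proof}
Assume that $\deg i=0$ and take any pair $(A,B)$ in the product.
We have $\Hom_\Pi(A,B)=0$, since $A$ is generated at $i$ and $B_i=0$.
We have $\Hom_\Pi(B,A^\tau)=0$, since $B$ is generated in degree $1$ and $A^\tau$ lives in degrees $\ge2$.
By Proposition \ref{complex}, applied to the universal families, the spaces $\Ext^1_\Pi(A,B)$ form a vector bundle $E$ of rank $r(\ba,\bb)+1$ on the product.

Let $R$ be the kernel of $B\to S_j$.
As $A_j=0$ and $A_{\tau j}=0$, the complex $C(A,S_j)$ is concentrated in degree one.
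The only arrow from $\supp A$ to $j$ is $l$, so this complex equals $\Hom(A_i,B_j)=\bC$.
The exact sequence of complexes
$$0\to C(A,R)\to C(A,B)\to C(A,S_j)\to0$$
now gives an exact sequence
$$\Ext^1_\Pi(A,B)\xrightarrow{\ \rho\ }\bC\to D\Hom_\Pi(R,A^\tau)\to0,\qquad \rho(\varphi)=\varphi_l.$$
The module $A^\tau$ vanishes at all vertices of degree $2$ except $i'$.
Hence every homomorphism $R\to A^\tau$ kills $dB_j$ for $d\ne\bar l$, and so factors through $\partial B$.
A nonzero homomorphism $\partial B\to A^\tau$ is surjective, because both modules are generated at $i'$ and $\dim A^\tau_{i'}=1$.
Thus $U$ is the open set on which the morphism of vector bundles $\rho:E\to\mathcal O$ is nonzero.

Let $M$ be an extension of $A$ by $B$ with class $\varphi$.
Then $M_i=A_i$, $M_j=B_j$ and $M_l=\rho(\varphi)$.
Hence $\Pi M_j=B$, and $M$ is generated by $M_i$ if $\rho(\varphi)=1$.
The universal extension therefore defines a morphism $\rho^{-1}(1)\to Z_l(\ba,\bb)$.
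Conversely, on $Z_l(\ba,\bb)$ the submodules $\Pi M_j$ form a subbundle of the universal family, with generator $M_l(1)$.
The class of the resulting extension defines the inverse morphism.
It remains to note that $\rho^{-1}(1)$ is a torsor under $\ker\rho|_U$.
\end{proof}

\section{Translation quivers over trees}
In this section $\Ga$ is graded and its orbit graph $G$ is a finite tree.

\subsection{Admissible dimension vectors}

\begin{definition}
A dimension vector $\bv$ is \emph{admissible} if the following holds for every arrow $l:i\to j$.
Whenever a quotient of $P^l$ has dimension vector $\ba$ with $\ba+\ba^\tau+e_j\le\bv$, we have $\dim P^l_k=1$ for all $k\in\supp\ba$.
\end{definition}

If $\bv$ is admissible, then so is every $\bu\le\bv$.

\begin{lemma}\label{numerical}
In Theorem \ref{cut}, assume that $\bv$ is admissible.
Then $(A,B)\in U$ if and only if $\udim B^{\bar l}\not\ge e_j+\ba^\tau$.
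\end{lemma}
\begin{proof}
We have $\udim B^{\bar l}=e_j+\udim\partial B$.
If $\partial B$ surjects onto $A^\tau$, then $\udim\partial B\ge\ba^\tau$.

Conversely, assume this inequality.
Then $\bv=\ba+\bb\ge\ba+\ba^\tau+e_j$.
By Lemma \ref{both quotients} we can write $A=P^l/N$ and $\partial B=(P^l/N')^\tau$.
If $k\in\supp\ba$, then $P^l_k$ is one-dimensional and $(P^l/N')_k\ne0$, so $N'_k=0$.
If $k\notin\supp\ba$, then $N_k=P^l_k$.
Hence $N'\subset N$, and $\partial B$ surjects onto $A^\tau$.
\end{proof}

\begin{theorem}\label{tree cells}
If $\bv$ is admissible, then $\cM_i(\bv)$ and all its subvarieties $\cM^c(\bv,\bu)$ are cellular.
\end{theorem}
\begin{proof}
We use induction on $|\bv|$, for all $i$ and $c$ at once.
The case $\bv=e_i$ is trivial.
Otherwise we can assume that $\cM_i(\bv)$ is nonempty, so that some arrow leads from $i$ to $\supp\bv$.
By \S\ref{strat} it is enough to treat the varieties $\cM^c(\bv,\bu)$.

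Suppose first that there is an arrow $l:i\to j$ with $l\ne c$ and $\bv_j=1$.
For $M\in Z_l(\ba,\bb)$ we then have $M^c=A^c$.
By Theorem \ref{cut} and Lemma \ref{numerical}, the variety $\cM^c(\bv,\bu)$ is filtered by torsors under vector bundles on the products
\begin{equation}\label{products}
\cM^c(\ba,\bu)\times\cM^{\bar l}(\bb,\bu_1),\qquad \bu_1\not\ge e_j+\ba^\tau,
\end{equation}
where $\ba,\bb$ satisfy \eqref{ab}.
Both factors are cellular by induction.

If there is no such arrow, then $M^c=M$ for all $M$.
So $\cM^c(\bv,\bu)$ is empty unless $\bu=\bv$, in which case it equals $\cM_i(\bv)$.
We now take $l=c:i\to j$.
Then $A=S_i$, and $\cM_i(\bv)$ is filtered by torsors under vector bundles on the varieties $\cM^{\bar l}(\bv-e_i,\bu_1)$ with $\bu_1\not\ge e_j+e_{i'}$.
These are again cellular by induction.
\end{proof}

\begin{remark}
The proof lists the cells together with their dimensions.
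In terms of motivic classes, with $\mathbb L=[\mathbb A^1]$, its main step \eqref{products} reads
$$[\cM^c(\bv,\bu)]=\sum_{\ba,\bb}\ \sum_{\bu_1\not\ge e_j+\ba^\tau}\mathbb L^{r(\ba,\bb)}\,[\cM^c(\ba,\bu)]\,[\cM^{\bar l}(\bb,\bu_1)].$$
In contrast to the recursions in \cite{Moz}, it involves no subtraction.
\end{remark}

\subsection{Two criteria for admissibility}
Fix an arrow $l:i\to j$ and assume that $\deg i=0$.
Call a vertex $k$ \emph{extremal} if $\deg k$ equals the distance from $[i]$ to $[k]$ in $G$.
There is exactly one path from $i$ to an extremal vertex $k$, so $\dim P^l_k\le1$.

\begin{lemma}\label{first return}
Let $A$ be a quotient of $P^l$, possibly infinite-dimensional, and let $y$ be a non-extremal vertex of minimal degree in $\supp A$.
Then $y=x'$ for an extremal vertex $x\in\supp A$, and there are three distinct arrows $c_s:x\to p_s$ such that
\begin{enumerate}
\item $p_1,p_2\in\supp A$ and $p_3\notin\supp A$,
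\item either $c_3=l$, or $p_3=q'$ for a vertex $q\in\supp A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $A_y$ is spanned by the images of the arrows $p\to y$ with $p\in\supp A$.
Such a vertex $p$ is extremal by minimality.
Since $y$ is not extremal, $[y]$ is the neighbor of $[p]$ in the direction of $[i]$.
Therefore $x=\tau y$ is extremal, and the unique path from $i$ to $p$ ends with an arrow $c:x\to p$.

It follows that $A_x$ is spanned by a nonzero vector $m$ and that $A_y$ is spanned by the vectors $\bar ccm$ with $s(c)=x$.
One of them is nonzero, so by \eqref{mesh} at least two are.
This gives $c_1$ and $c_2$.

If $x=i$, we take $c_3=l$ and use $A_j=0$.
Otherwise let $d:q\to x$ be the last arrow of the path from $i$ to $x$, so that $A_q\ne0$, and take $c_3=\bar d:x\to q'$.
The vertex $q'$ is not extremal and has smaller degree than $y$, so $A_{q'}=0$.
In both cases $p_3\notin\supp A$, hence $c_3\ne c_1,c_2$.
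\end{proof}

\begin{proposition}\label{slim}
Slim dimension vectors are admissible.
\end{proposition}
\begin{proof}
Let $A$ be a quotient of $P^l$ with $\ba+\ba^\tau+e_j\le\bv$, where $\ba=\udim A$.
It is enough to show that all vertices of $\supp A$ are extremal.
If not, Lemma \ref{first return} gives
$$\ba\ge\bu=e_x+e_{p_1}+e_{p_2}+e_{x'}.$$
Moreover, either $p_3=j$, or $p_3=q'$ and $\ba\ge\bu+e_q$, as $\deg q<\deg x$.
In both cases $\bv\ge\bu+\bu^\tau+e_{p_3}$.
This is the vector \eqref{obstruction}, so $\bv$ is not slim.
\end{proof}

\begin{proposition}\label{star}
Assume that $G$ is a star with three legs and that the sum of the entries of $\bv$ over its center is at most $5$.
Then $\bv$ is admissible.
\end{proposition}
\begin{proof}
Let $P=P^l$.
If all vertices of $\supp P$ are extremal, there is nothing to check.
Otherwise we apply Lemma \ref{first return} to $P$.
The resulting vertex $x$ lies over the center, and $P_x$ is spanned by a vector $m$ with $c_3m=0$.
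If $x\ne i$, then at most two arrows start at $i$, and one of them is $l$.
So the path to $x$ is the only path of length $\deg x$ from $i$ that does not begin with $l$.
In either case, $P$ is generated by $m$ in degrees $\ge\deg x$.
In smaller degrees its support is extremal.

Consider a path starting at $x$.
Suppose that it makes a step away from the center and immediately returns, starting at a vertex which is not over the center.
By \eqref{mesh}, we can replace these two steps, up to sign, by a step toward the center and back.
This lowers the sum of the distances to the center along the path.
Therefore every path starting at $x$ is equal, up to sign, to a product of $n\ge0$ paths of length two from the center to itself, followed by a path running outward along a leg.
The number $n$ and the outward part are determined by the endpoint $k$.

If $n\le1$, then $\dim P_k\le1$, because $\bar c_3c_3m=0$ and $\bar c_1c_1m=\pm\bar c_2c_2m$.
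If $n\ge2$ and a quotient $A$ of $P$ has $A_k\ne0$, then $A$ is nonzero at $x$, $x'$ and $x''$.
The sum of the entries of $\udim A+\udim A^\tau$ over the center is then at least $6$, so this vector is not $\le\bv$.
\end{proof}

\begin{example}\label{limit}
Let $G$ be of type $\widetilde D_4$ and let $i$ lie over its center, with arrows to $p_1,p_2,p_3$ and $j$.
Put
$$\ba=e_i+e_{p_1}+e_{p_2}+e_{p_3}+e_{i'},\qquad \bb=e_j+\ba^\tau.$$
A module in $\cM_i(\ba)$ is determined by the three compositions $A_i\to A_{p_s}\to A_{i'}$, up to a common scalar.
They satisfy one linear relation, so $\cM_i(\ba)\cong\bP^1$.
The map $B\mapsto\partial B$ identifies $\cM_j(\bb)$ with $\cM_{i'}(\ba^\tau)\cong\bP^1$.
The set $U$ of Theorem \ref{cut} is the complement of the diagonal in $\bP^1\times\bP^1$, which is not a finite union of products of subvarieties.
Thus Lemma \ref{numerical} fails for $\ba+\bb$, a vector lying over the dimension vector $(4;2,2,2,1)$ of $\widetilde D_4$.
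The variety $U$ is still cellular, so this is a limit of the method and not a counterexample.
\end{example}

\section{Torus action}

\subsection{Attractors}
Let $T=\Gm$ act on a smooth quasi-projective variety $X$.
Let $X^+$ and $X^-$ be the sets of points having a limit at $0$ and at $\infty$, respectively.
By the Bia\l{}ynicki-Birula theorem \cite{BB}, in the form stated in \cite[\S6.1]{Moz}, they are filtered by Zariski locally trivial affine bundles over the connected components of $X^T$.

\begin{lemma}\label{BB}
Assume that $X^T$ is cellular.
\begin{enumerate}
\item The attractors $X^+$ and $X^-$ are cellular.
\item If $X=X^+$ and $f:X\to\mathbb A^1$ is a smooth morphism with $f(tx)=t^nf(x)$ for some $n>0$, then $f^{-1}(1)$ is cellular.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\subset X^T$ be a cell and let $C^+$ be its preimage in $X^+$.
This is a smooth irreducible affine variety.
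Its coordinate ring $R$ is non-negatively graded, with $R_0=\bC[C]$.
For $I=R_{>0}$, the graded components of $I/I^2$ are projective $R_0$-modules, hence free.
Homogeneous lifts of a homogeneous basis generate $R$ over $R_0$.
Their number is $\dim C^+-\dim C$, so they are algebraically independent over $R_0$ and $C^+$ is an affine space.
The case of $X^-$ is the same.

In the second statement, $df$ is nonzero at every point of $C$ and vanishes on all weight spaces of the tangent space except that of weight $n$.
So the class of $f$ in $I/I^2$ vanishes nowhere on $C$.
By the Quillen--Suslin theorem it is part of a homogeneous basis.
Then $f$ is one of the coordinates on $C^+$, and $C^+\cap f^{-1}(1)$ is an affine space.
\end{proof}

\subsection{Reduction to trees}
Let $\Lambda$ be a lattice and let $\mathbf d:\Ga_1\to\Lambda$ be a map such that $\omega=\mathbf d_c+\mathbf d_{\sigma c}$ does not depend on $c$.
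The localization quiver $\widetilde\Ga$ has vertices $\Ga_0\times\Lambda$, arrows $(k,n)\to(m,n+\mathbf d_c)$ for $c:k\to m$, and translation $(k,n)\mapsto(\tau k,n-\omega)$.
The projection $\pi:\widetilde\Ga\to\Ga$ is a covering.
The torus $T_\Lambda$ with character lattice $\Lambda$ acts on $\cM_i(\bv)$ by rescaling the arrows.
As all the varieties involved are smooth and equidimensional, the fixed point theorem of \cite[\S6.2]{Moz} gives
\begin{equation}\label{fixed}
\cM_i(\bv)^{T_\Lambda}\cong\bigsqcup_{\tilde\bv}\cM_{(i,0)}(\tilde\bv),\qquad \pi_*\tilde\bv=\bv,\quad\tilde\bv_{(i,0)}=1.
\end{equation}

Call a morphism of translation quivers an \emph{immersion} if it is injective on the set of arrows starting at any given vertex.
An immersion sends vectors of the form \eqref{obstruction} to vectors of the same form.
Hence, if $\pi$ is an immersion, $\bv$ is slim and $\pi_*\tilde\bv\le\bv$, then $\tilde\bv$ is slim.

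\begin{proposition}\label{to trees}
Let $\Ga$ be graded.
Assume that $\cM_{\tilde\imath}(\tilde\bv)$ is cellular whenever $\pi:\widetilde\Ga\to\Ga$ is an immersion of a graded translation quiver whose orbit graph is a finite tree, $\pi(\tilde\imath)=i$ and $\pi_*\tilde\bv=\bv$.
Then $\cM_i(\bv)$ is cellular.
\end{proposition}
\begin{proof}
By \S\ref{graded} we can assume that the orbit graph $G$ is connected and has at most $|\bv|$ vertices.
Suppose that it contains a cycle, and let $g\ge2$ be the minimal length of a cycle.
Let $\Lambda$ be the lattice generated by the edges of $G$ and put $\mathbf d_c=\varepsilon(c)[c]$, so that $\omega=0$.
The variety $\cM_i(\bv)$ is smooth and projective.
By Lemma \ref{BB}, applied to a general one-parameter subgroup of $T_\Lambda$, it is enough to treat the varieties on the right of \eqref{fixed}.

The quiver $\widetilde\Ga$ is graded and its orbit graph $\widetilde G$ covers $G$.
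A cycle in $\widetilde G$ projects to a closed walk without backtracking that traverses every edge equally often in both directions.
Such a walk is not a cycle, so it contains a strictly shorter cycle.
Therefore all cycles in $\widetilde G$ have length $>g$.
We restrict to the orbits that meet $\supp\tilde\bv$ and repeat.
The number of vertices of the orbit graph stays at most $|\bv|$, so after finitely many steps only trees remain.
\end{proof}

\subsection{Decomposition of translation quiver varieties}
Let $T=\Gm$ act on $\cM(\bv,\bw)$ with weight one on every arrow of $\widehat\Ga$.
By \cite[\S6.4]{Moz} the attractors are
\begin{equation}\label{attractors}
\cM(\bv,\bw)^+=\cM(\bv,\bw),\qquad \cM(\bv,\bw)^-=\cL(\bv,\bw).
\end{equation}

\begin{theorem}\label{fixed cells}
Assume that $\bv$ is slim, or that $\Ga$ is the double of a star with three legs and $\bv_i\le5$ at its center.
Then $\cM(\bv,\bw)^T$, $\cM(\bv,\bw)$ and $\cL(\bv,\bw)$ are cellular.
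\end{theorem}
\begin{proof}
By \eqref{attractors} and Lemma \ref{BB} it suffices to treat the fixed locus.
The localization of $\widehat\Ga$ for this action is graded.
By \eqref{fixed} and Proposition \ref{to trees}, we have to show that $\cM_o(\tilde\bv)$ is cellular, where $\pi:\widetilde\Ga\to\widehat\Ga$ is an immersion, the orbit graph of $\widetilde\Ga$ is a finite tree, $\pi(o)=*$ and $\pi_*\tilde\bv=\bv+e_*$.
We prove this more generally for $\pi_*\tilde\bv\le\bv+e_*$, by induction on $|\tilde\bv|$.

We can assume that the variety is nonempty and $\tilde\bv\ne e_o$.
Choose an arrow $l:o\to j$ with $\tilde\bv_j=1$.
Since $\tilde\bv_{o'}=0$, we always have $\partial B=0$ in Theorem \ref{cut}.
So $\cM_o(\tilde\bv)$ is filtered by torsors under vector bundles on the full products $\cM_o(\ba)\times\cM_j(\bb)$.
The first factor is cellular by induction.

For the second factor, restrict $\widetilde\Ga$ to the subtree $G$ of orbits that meet $\supp\bb$.
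As $\bb_o=0$, we get an immersion into $\Ga$ with $\pi_*\bb\le\bv$.
If $\bv$ is slim, then $\bb$ is slim, hence admissible by Proposition \ref{slim}.
In the case of a star, the map from $G$ to the star is a locally injective map of trees, hence injective.
Then either $G$ is a chain and $\bb$ is slim, or Proposition \ref{star} applies.
In all cases $\cM_j(\bb)$ is cellular by Theorem \ref{tree cells}.
\end{proof}

This proves Theorem \ref{main}.

\subsection{Deformed Nakajima quiver varieties}
Let $\Ga$ be the double of a finite quiver $Q$.
The relations \eqref{mesh} at the vertices of $Q$, including the framing arrows, are the components of the moment map $\mu$.
For $\lambda\in\bC^{Q_0}$, the variety $\cM_\lambda(\bv,\bw)$ parametrizes the representations that are generated at the framing vertex and satisfy $\mu=\lambda$.

\begin{proof}[Proof of Theorem \ref{main2}]
The variety $\cL(\bv,\bw)$ is cellular by Theorem \ref{fixed cells}.
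Let $X$ be the moduli space of pairs $(M,z)$, where $z\in\bC$, the representation $M$ is generated at the framing vertex, and $\mu(M)=z\lambda$.
The moment map is a submersion on the stable locus, so $z:X\to\mathbb A^1$ is smooth.
Let $T$ act with weight one on the arrows and weight two on $z$.
The variety $X$ is projective over the corresponding affine quotient, which $T$ contracts to a point.
Hence $X=X^+$.
The fixed locus $X^T=\cM(\bv,\bw)^T$ is cellular by Theorem \ref{fixed cells}.
By Lemma \ref{BB}, so is $z^{-1}(1)=\cM_\lambda(\bv,\bw)$.
\end{proof}

\begin{example}
Let $O_1,\dots,O_k\subset\mathfrak{gl}_n$ be semisimple conjugacy classes with generic eigenvalues, and assume that one of them has a simple eigenvalue.
By \cite{CB}, the moduli space of Fuchsian systems
$$\{(A_1,\dots,A_k)\in O_1\times\dots\times O_k\mid A_1+\dots+A_k=0\}/\mathrm{PGL}_n$$
is a deformed quiver variety of a star with $k$ legs and dimension $n$ at the center.
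We can make one leg end in a vertex of dimension one and use it as the framing vertex.
By Theorem~\ref{main2}, this moduli space is cellular if $n\le3$, if $k=3$ and $n\le5$, or if all classes but one consist of rank one perturbations of scalar matrices.
\end{example}

\end{document}
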